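\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Kocay's lemma, rooted subgraphs, and Tutte's theorem for smaller cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte proved that the characteristic polynomial of an $n$-vertex graph, and its number of hamiltonian cycles, are determined by its induced subgraphs on $n-1$ vertices. Kelly's conjecture predicts that $n-\ell$ vertices suffice for every fixed $\ell$ and large $n$. The prediction is proved here for the characteristic polynomial of every graph outside a narrow class of path-like graphs, which remains open. A graph in that class has more than $n/2-2^{\ell-1}$ vertex orbits, and yet, for every $j$, its counts of rooted subgraphs with $j$ non-root vertices span a space of dimension at most $2j+\ell+1$. It is also proved that the number of hamiltonian cycles is determined when the graph has an equitable partition with a bounded number of cells. The proofs use a Schur complement, a cumulant form of Kocay's lemma, and a nilpotency argument in a ring of trees.
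\end{abstract}

\section{Introduction}

How much of a graph must be visible before its eigenvalues are determined? Tutte \cite{tutte} showed that it is enough to see the subgraphs that miss one vertex. His theorem has since been proved from weaker data. Hagos \cite{hagos} needs only the characteristic polynomials of these subgraphs and of their complements, and Thatte \cite{thatte} needs only the incidence matrix of the induced subgraphs. Both still use information about subgraphs on all but one of the vertices. In this paper we withhold those subgraphs altogether, and ask what survives when every visible subgraph misses $\ell$ vertices. We give three sufficient conditions for the characteristic polynomial to survive, and show that together they leave only graphs of a very restricted kind.

\subsection{Notation}

The letters $G$ and $H$ denote simple graphs on $n$ vertices. We write $VG$ for the vertex set, $v(G)$ for its size, $A=A_G$ for the adjacency matrix, and $P(G;\lambda)=\det(\lambda I-A)$. The all-ones vector is $\one$. The dimension of the span of $\one,A\one,A^2\one,\dots$ is the number of {\em main eigenvalues} of $G$. A partition of $VG$ is {\em equitable} if, for any two cells, possibly equal, all vertices of the first have the same number of neighbours in the second. The orbits of the automorphism group form an equitable partition. The {\em rank} of a graph is its number of vertices minus its number of components.

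A {\em pattern} is a finite graph in which loops and multiple edges are allowed. For a pattern $F$, let
\[
\hom(F,G)=\sum_{\varphi:VF\to VG}\ \prod_{ab\in EF}A_{\varphi(a)\varphi(b)},
\]
and let $\inj(F,G)$ be the same sum over injective maps. For a partition $\pi$ of $VF$, the pattern $F/\pi$ is obtained by identifying the vertices in each block and keeping all edges. The {\em loss} of $\pi$ is $v(F)-v(F/\pi)$. We have
\begin{equation}\label{eq-mobius}
\hom(F,G)=\sum_\pi \inj(F/\pi,G),\qquad
\inj(F,G)=\sum_\pi \mu(\pi)\hom(F/\pi,G),
\end{equation}
where the M\"obius coefficients $\mu(\pi)$ do not depend on $G$ (see \cite{lovasz}). We put
\[
\Delta(F)=\hom(F,G)-\hom(F,H).
\]

A rooted pattern $F$ defines a vector $F^G\in\R^{VG}$, whose entry at $u$ counts the homomorphisms that send the root to $u$. The notation extends to formal linear combinations. The {\em size} of $F$ is its number of non-root vertices. Let $\cV_j$ be the span of the vectors $F^G$ for rooted patterns of size at most $j$, and let $\cU_j$ be the corresponding span for rooted trees. Write $r_j(G)=\dim\cV_j$. Attaching a pendant edge to the root, and moving the root to its other end, shows that $A\cV_j\subseteq\cV_{j+1}$ and $A\cU_j\subseteq\cU_{j+1}$.

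\subsection{Kelly's conjecture}

The {\em $k$-deck} of $G$ is the multiset of isomorphism types of its $k$-vertex induced subgraphs, which are called {\em cards}. Throughout the paper $1\le \ell<n$ and $k=n-\ell$. The following extension of Ulam's conjecture is due to Kelly \cite{kelly}; see also Manvel \cite{manvel}.

\begin{con}
For every $\ell$, every sufficiently large graph is determined by its $(n-\ell)$-deck.
\end{con}

N\'ydl \cite{nydl} showed that the required order is superlinear in $\ell$. The prediction is known for the degree sequence \cite{taylor} and for connectedness \cite{sw}, and both results were sharpened by Groenland, Johnston, Scott and Tan \cite{gjst}. We refer to Kostochka and West \cite{kw} for a survey.

\begin{lem}[Kelly's Lemma \cite{kelly}]\label{lem-kelly}
If $G$ and $H$ have the same $k$-deck, then $\Delta(F)=0$ whenever $v(F)\le k$.
\end{lem}

Homomorphism counts are multiplicative over components. Hence, if $F$ is obtained from $F_0$ by adding components with at most $k$ vertices each, then $\Delta(F)$ is a multiple of $\Delta(F_0)$.

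\subsection{The characteristic polynomial and smaller cards}

The number $\tr A^i$ counts homomorphisms from a cycle of length $i$. So Kelly's Lemma and Newton's identities give the following.

\begin{lem}\label{lem-top}
If $G$ and $H$ have the same $k$-deck, then $P(G;\lambda)-P(H;\lambda)$ has degree less than $\ell$. In particular, the two polynomials are equal if they have a common factor of degree at least $\ell$.
\end{lem}

The difficulty lies in the last $\ell$ coefficients, which count cycles too long to appear on a card. For $\ell=1$ they are found by the arguments of Tutte \cite{tutte}, Kocay \cite{kocay} and Thatte \cite{thatte}, or by the geometric argument of He \cite{he}. For $\ell\ge2$ we know of no earlier result, apart from those for classes of graphs that the $k$-deck determines outright.

Our main result is Theorem~\ref{thm-main}. It says that, for fixed $\ell$ and large $n$, the $k$-deck determines $P(G;\lambda)$ unless $G$ has all of the following properties.
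\begin{enumerate}
\item[(a)] Every equitable partition of $G$ has more than $n/2-2^{\ell-1}$ cells.
\item[(b)] $j-2^{\ell-1}<r_j(G)\le 2j+\ell+1$ for all $j\le (k-1)/2$.
\item[(c)] The vertices of $G$ can be covered by $\ell+1$ disjoint paths.
\end{enumerate}
Property (a) says that $G$ has little symmetry. Property (b) says that its vertices are nevertheless told apart very slowly: there are superexponentially many rooted patterns of size $j$, but only about $2j$ of them can be independent on $G$. Paths have all three properties. We have not been able to settle this remaining class.

Section~\ref{sec-whitney} gives (c) by an easy argument in the spirit of Whitney. Section~\ref{sec-rooted} treats graphs with many independent rooted counts, and its results hold even when $\ell$ is proportional to $n$. Section~\ref{sec-kocay} treats the opposite extreme, an equitable partition with boundedly many cells. There we recover hamiltonian cycles as well, and indeed every subgraph with a long path of vertices of degree two. Section~\ref{sec-main} combines the results.

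\section{Whitney's expansion and the $k$-deck}\label{sec-whitney}

In Sections~\ref{sec-whitney} and~\ref{sec-rooted}, $G$ and $H$ have the same $k$-deck. The following observation is a weak form of Whitney's subgraph expansion theorem \cite{whitney}, for which see also \cite{thatte}.

\begin{lem}\label{lem-rank}
If the graph $F$ has rank less than $k$, then $G$ and $H$ have equally many subgraphs isomorphic to $F$.
\end{lem}
\begin{proof}
Identifying vertices does not increase the rank. So every component of every $F/\pi$ has at most $k$ vertices. Apply Equation~(\ref{eq-mobius}) and Kelly's Lemma.
\end{proof}

\noindent{\bf Remark.} In particular, the $(\lfloor n/2\rfloor+1)$-deck determines the number of matchings of each size. This is sharp for even $n\ge4$. The path on $n$ vertices has the same $(n/2)$-deck as the disjoint union of a cycle on $n/2+1$ vertices and a path on $n/2-1$ vertices \cite{sw}, and the two graphs have different numbers of perfect matchings.

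\begin{cor}\label{cor-paths}
If $VG$ cannot be covered by $\ell+1$ disjoint paths, then $P(G;\lambda)=P(H;\lambda)$.
\end{cor}
\begin{proof}
A spanning union of $\ell+1$ disjoint paths has rank $k-1$. So $H$ has no such subgraph either. Call a graph {\em elementary} if its components are single edges and cycles. An elementary subgraph of rank at least $k$, together with the vertices it misses, has at most $\ell$ components. Deleting edges from it would give a cover by $\ell+1$ paths. Hence all elementary subgraphs of $G$ and $H$ have rank less than $k$, and Lemma~\ref{lem-rank} counts them by isomorphism type. These counts determine the characteristic polynomial by the formula of Harary and Sachs \cite[Proposition 7.3]{biggs}.
\end{proof}

\section{Rooted subgraphs and the characteristic polynomial}\label{sec-rooted}

Inner products of walk vectors were used for reconstruction by Godsil and McKay \cite{gm} and by Hagos \cite{hagos}. Spier \cite{spier} showed that a walk matrix of large rank can compensate for missing coefficients in the polynomials of the vertex-deleted subgraphs. Here we use all rooted patterns. The first lemma is the familiar gluing argument of graph algebras \cite{lovasz}.

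\begin{lem}\label{lem-gram}
Let $f$ and $g$ be linear combinations of rooted patterns of sizes at most $a$ and at most $b$. If $a+b+i<k$, then
\[
\langle f^G,A_G^i\,g^G\rangle=\langle f^H,A_H^i\,g^H\rangle .
\]
In particular, if $2a<k$ and $f^G=0$, then $f^H=0$.
\end{lem}
\begin{proof}
For single patterns, each side counts homomorphisms from the pattern obtained by joining the two roots with a path of length $i$. It has at most $a+b+i+1$ vertices. For the last statement take $g=f$ and $i=0$.
\end{proof}

\begin{lem}\label{lem-stall}
Let $2j+3\le k$. If $\cV_j$ contains an $A_G$-invariant subspace of dimension at least $\ell$, then $P(G;\lambda)=P(H;\lambda)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-gram}, the map $f^G\mapsto f^H$ is a well-defined isometry from $\cV_{j+1}$ into $\R^{VH}$. It sends $A_Gf^G$ to $A_Hf^H$ when $f$ has size at most $j$. So the image of the given subspace is $A_H$-invariant, and the two restrictions are similar. Now apply Lemma~\ref{lem-top}.
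\end{proof}

\begin{cor}\label{cor-maineig}
If $G$ has $\rho$ main eigenvalues, where $\ell\le\rho\le(k-1)/2$, then $P(G;\lambda)=P(H;\lambda)$.
\end{cor}
\begin{proof}
The span of $\one,\dots,A^{\rho-1}\one$ is invariant and lies in $\cV_{\rho-1}$.
\end{proof}

The next theorem needs no invariant subspace. Its idea is a comparison of costs. Putting a pattern of size $j$ at both ends of a walk uses $2j$ vertices of a card, while each dimension of $\cV_j$ lowers by one the degree of the polynomial that remains to be found.

\begin{thm}\label{thm-gain}
If $r_j(G)\ge 2j+\ell+2$ for some $j$, then $P(G;\lambda)=P(H;\lambda)$. The two graphs also have the same Laplacian polynomial, and hence the same number of spanning trees.
\end{thm}
\begin{proof}
Let $s=r_j(G)$. Choose combinations $f_1,\dots,f_s$ of rooted patterns of size at most $j$ whose vectors in $G$ are orthonormal. We have $2j+(n-s+1)<k$. So by Lemma~\ref{lem-gram} the $s\times s$ matrices
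\[
M_i=\big(\langle f_a^G,A_G^if_b^G\rangle\big)_{a,b},\qquad 0\le i\le n-s+1,
\]
are unchanged when $G$ is replaced by $H$. In particular the vectors $f_a^H$ are orthonormal.

In either graph, extend these vectors to an orthonormal basis, and write
\[
A=\begin{pmatrix}A_1&B\\B^{T}&A_2\end{pmatrix},
\]
where $A_2$ has order $n-s$. Put
\[
\chi(z)=\det(I-zA_2),\qquad T(z)=I-zA_1-z^2B(I-zA_2)^{-1}B^T .
\]
The Schur complement formulas give
\begin{equation}\label{eq-schur}
T(z)^{-1}=\sum_{i\ge0}M_iz^i,\qquad \det(I-zA)=\chi(z)\det T(z).
\end{equation}
We compare the two graphs in three steps.

By the first formula, $T(z)$ is the same for both modulo $z^{n-s+2}$. By Lemma~\ref{lem-top}, $\det(I-zA)$ is the same for both modulo $z^{k+1}$, and $k>n-s$. Since $\det T(0)=1$, the second formula shows that $\chi(z)$ is the same modulo $z^{n-s+1}$. Its degree is at most $n-s$, so it is the same polynomial.

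The entries of $\chi(z)T(z)$ are polynomials of degree at most $n-s+1$, by the adjugate formula. They agree modulo $z^{n-s+2}$, so they are equal. Therefore $T(z)$ is exactly the same for the two graphs.

Equation~(\ref{eq-schur}) now shows that $\det(I-zA)$ is the same.

For the Laplacian $L=D-A$, expand $L^i$ into words in $A$ and the degree matrix $D$. Each letter contributes at most one vertex. So Lemma~\ref{lem-gram} holds for $L$, and $\tr L^i$ is determined for $i\le k-1$. As $k-1\ge n-s$, the same proof applies.
\end{proof}

The hypothesis can be checked on a small part of the graph. A {\em ball} of radius $t$ is the subgraph induced by the vertices within distance $t$ of a vertex, rooted at that vertex.

\begin{cor}\label{cor-balls}
Suppose that $G$ has $2j+\ell+2$ pairwise non-isomorphic balls of the same radius, each with at most $j+1$ vertices. Then $P(G;\lambda)=P(H;\lambda)$.
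\end{cor}
\begin{proof}
By the rooted form of Equation~(\ref{eq-mobius}), the vector that counts injective rooted copies of one of these balls lies in $\cV_j$. A copy rooted at $u$ lies inside the ball at $u$. Order the balls by number of edges, and evaluate their vectors at their centres. The resulting matrix is triangular with a nonzero diagonal, so $r_j(G)\ge 2j+\ell+2$.
\end{proof}

We end the section with a standard fact that relates rooted trees to equitable partitions.

\begin{lem}\label{lem-trees}
Let $\cU=\bigcup_j\cU_j$. Then $\dim\cU$ is the least number of cells in an equitable partition of $G$, and
\[
\dim\cU_{2^i-1}\ge\min(i+1,\dim\cU)\qquad\text{for all } i\ge0.
\]
\end{lem}
\begin{proof}
Under the entrywise product, $\cU$ is the smallest $A$-invariant subalgebra of $\R^{VG}$ containing $\one$. A subalgebra containing $\one$ consists of the functions constant on the cells of some partition. It is $A$-invariant exactly when the partition is equitable. This proves the first statement.

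If $\cU_j=\cU_{2j+1}$, then $\cU_j$ is closed under products and under $A$, and so equals $\cU$. Hence the dimension increases strictly along $j=0,1,3,7,\dots$ until it reaches $\dim\cU$.
\end{proof}

\section{Kocay's lemma and hamiltonian cycles}\label{sec-kocay}

Fix $\ell$ and $q$. A pair $(G,H)$ is {\em admissible} if the graphs have the same order $n>\ell$ and the same $(n-\ell)$-deck, and $G$ has an equitable partition with at most $q$ cells. The number $k=n-\ell$ varies with the pair, but no constant chosen in this section depends on the pair. An {\em $m$-thread} in a pattern is a path on $m$ vertices, all of which have degree two in the pattern. Our aim is the following.

\begin{prop}\label{prop-thread}
For every $c\ge0$ there is an integer $m_c\ge1$ such that, for every admissible pair, $\Delta(F)=0$ whenever $v(F)\le k+c$ and $F$ contains an $m_c$-thread.
\end{prop}

\noindent{\bf An outline of the proof.}
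\begin{enumerate}
\item In an admissible pair, a large pendant tree can be traded for smaller ones.
\item We cut a thread into pieces and attach a long pendant path to each loose end. A form of Kocay's lemma glues the pieces back together in all possible ways. By the first step, only the gluings that join the loose ends in pairs matter, and their sum must vanish.
\item These gluings do not restore the thread, since they leave pendant paths at the joints. We regard the resulting relations as identities in a ring, and deduce that a single edge is nilpotent there.
\end{enumerate}

We begin with one lemma for each step. Put $J=2^{q-1}$. A {\em pendant tree} is a rooted tree that meets the rest of the pattern only in its root.

\begin{lem}\label{lem-prune}
Let $(G,H)$ be admissible, and let $Q$ have a pendant tree $T$ with $t$ edges, where $J\le t<k/2$. Then $\Delta(Q)$ is a linear combination of numbers $\Delta(Q_i)$, where each $Q_i$ is obtained by replacing $T$ with a tree that has fewer than $J$ edges.
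\end{lem}
\begin{proof}
By Lemma~\ref{lem-trees}, $\cU=\cU_{J-1}$. So $T^G$ is a combination of the vectors of rooted trees with fewer than $J$ edges. By Lemma~\ref{lem-gram} the same relation holds in $H$. Substitute it into $\hom(Q,G)$ and $\hom(Q,H)$.
\end{proof}

Kocay's lemma \cite{kocay} expands a product of subgraph counts over the ways in which the subgraphs can overlap. We need a weighted version. Define polynomials $\kappa_b(p)$, the cumulants of a Bernoulli variable, by
\[
\sum_{b\ge1}\kappa_b(p)\frac{z^b}{b!}=\log\big(p+(1-p)e^z\big).
\]
Setting $p=1$ shows that each $\kappa_b$ is divisible by $1-p$. Expanding at $p=0$ gives
\begin{equation}\label{eq-kappa}
\kappa_1=1-p,\qquad \kappa_b=(-1)^bp+O(p^2)\quad\text{for } b\ge2 .
\end{equation}

\begin{lem}\label{lem-cumulant}
For every pattern $F$, the polynomial
\[
\sum_\pi\Delta(F/\pi)\prod_{B\in\pi}\kappa_{|B|}(p)
\]
has degree at most $n$.
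\end{lem}
\begin{proof}
By the exponential formula, the sum of $\prod_B\kappa_{|B|}$ over all partitions of a nonempty set is $1-p$. Now $\hom(F/\pi,G)$ counts the homomorphisms from $F$ that are constant on the blocks of $\pi$. So in $\sum_\pi\hom(F/\pi,G)\prod_B\kappa_{|B|}$ a homomorphism $\varphi$ has total weight $(1-p)^{|\varphi(VF)|}$, which has degree at most $n$. The same holds for $H$.
\end{proof}

The third lemma adapts Levitzki's argument on nil right ideals (see \cite{herstein}) to symmetric elements.

\begin{lem}\label{lem-ring}
Let $R$ be a real algebra with identity and with an involution $*$, and suppose that $R$ has no nonzero nilpotent ideal. Let $K=K^*$ and $t\ge0$. If $(Kz)^tK=0$ for all $z$ with $z=z^*$, then $K=0$.
\end{lem}
\begin{proof}
The case $t=0$ is trivial. Let $t=1$. Taking $z=y+y^*$ gives $Ky^*K=-KyK$ for all $y$. Applying this to $y=uKv$, and then to $u$ and to $v$, gives
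\[
KuKvK=-KvKuK .
\]
Replacing $u$ by $uKv$ and $v$ by $w$ shows that $KuKvKwK=-KwKuKvK$. Two adjacent interchanges give the same equation with a plus sign. Hence $(RKR)^4=0$, and $K=0$.

Let $t\ge2$, and let $y$ and $z$ be symmetric. The part of the hypothesis for $z+\varepsilon y$ that is linear in $\varepsilon$ reads
\[
\sum_{i=0}^{t-1}(Kz)^iKy(Kz)^{t-1-i}K=0 .
\]
Multiply on the left by $(Kz)^{t-1}$. Only the term $i=0$ survives. So $K'yK'=0$, where $K'=(Kz)^{t-1}K$ is symmetric. By the case $t=1$, we have $K'=0$. This holds for every symmetric $z$, and we finish by induction on $t$.
\end{proof}

We prove Proposition~\ref{prop-thread} by induction on $c$. The case $c=0$ is Kelly's Lemma. From here to the end of the proof we fix $c\ge1$ and assume the proposition for $c-1$. We write $m=m_{c-1}$ and $v=k+c$. Thus
\begin{equation}\label{eq-ih}
\Delta(F)=0\quad\text{if $F$ has fewer than $v$ vertices and contains an $m$-thread.}
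\end{equation}

Let $\mathcal R$ be the free real algebra on letters $x,d_1,d_2,\dots$, graded by $\deg x=1$ and $\deg d_i=i$. Put $d_0=1$. Let $*$ be the involution that reverses words. A word $w$ describes a tree $T_w$ with a first and a last vertex, which may coincide. Start at the first vertex and read $w$ from left to right. For each $x$, move along a new edge. For each $d_i$, attach a pendant path of length $i$ at the current vertex. The tree has $\deg w$ edges.

A {\em context} is a pattern $F$ with two distinct vertices, called its first and last {\em terminals}. Let $F[w]$ be obtained by identifying the terminals with the first and last vertices of $T_w$. It has $v(F)+\deg w-1$ vertices. We extend $\Delta(F[w])$ linearly to all elements of $\mathcal R$.

\begin{defn}
A homogeneous element $y\in\mathcal R$ is {\em negligible} if there is an integer $m'$ with the following property. For every admissible pair, $\Delta(F[y])=0$ for every context $F$ that satisfies $v(F)+\deg y-1=v$ and contains an $m'$-thread avoiding its terminals.
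\end{defn}

Such a context exists only if $k\ge m'-c$. So, by taking $m'$ large, we may assume that $k$ exceeds any given constant.

\begin{lem}\label{lem-ideal}
The negligible elements span a graded two-sided ideal $\mathcal I$ with $\mathcal I^*=\mathcal I$, and every homogeneous element of $\mathcal I$ is negligible. In $\mathcal R/\mathcal I$ the elements $d_i$ commute, and every monomial in them of degree at least $J$ is zero.
\end{lem}
\begin{proof}
The negligible elements of a given degree form a vector space. A word multiplying $y$ on either side can be absorbed into the context, and interchanging the terminals replaces $y$ by $y^*$. The words $d_id_j$ and $d_jd_i$ describe the same tree. A monomial in the $d_i$ of degree at least $J$ describes a pendant tree with at least $J$ edges. It is negligible by Lemma~\ref{lem-prune} and (\ref{eq-ih}).
\end{proof}

Put $g=J+\ell$, and define
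\[
f=\sum_{i=1}^{g}x^id_{g-i},\qquad
h_j=\sum_{i=0}^jd_id_{j-i}\quad(j\ge1),\qquad
K(\psi)=f\psi f^* .
\]
The element $f$ records the choice of a non-root vertex on a pendant path of length $g$. The element $h_j$ records the choice of a vertex on a free path of length $j$.

\begin{lem}\label{lem-relation}
Let $w_1,\dots,w_{\ell-1}$ be words, and put $\hat w_i=w_i+w_i^*$. Let $s\ge0$ and $j_1,\dots,j_s\ge1$. Then
\[
y=\sum_{\sigma}\sum_{\theta}
K(\psi_1)\,\hat w_{\sigma(1)}\,K(\psi_2)\,\hat w_{\sigma(2)}\cdots\hat w_{\sigma(\ell-1)}\,K(\psi_\ell)
\]
is negligible. Here $\sigma$ runs over the permutations of $\{1,\dots,\ell-1\}$, and $\theta$ runs over the maps from $\{1,\dots,s\}$ to $\{1,\dots,\ell\}$. The element $\psi_i$ is the product, in any order, of the $h_{j_a}$ with $\theta(a)=i$.
\end{lem}
\begin{proof}
Let $F$ be a context with $v(F)+\deg y-1=v$ and with an $m'$-thread avoiding its terminals. We take $m'\ge2(c+\ell+s)m$, and also large in terms of $c$ and $\deg y$.

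Take the disjoint union of $F$ and the trees $T_{w_1},\dots,T_{w_{\ell-1}}$, and call its vertices {\em body vertices}. Attach a new pendant path of length $g$ at each terminal of $F$, and at the first and at the last vertex of each tree. The $g$ new vertices of such a path form a {\em leg}, so there are $2\ell$ legs. Finally add disjoint {\em free paths} of lengths $j_1,\dots,j_s$. Call the resulting pattern $E$. Since $\deg y=\sum_i\deg w_i+2\ell g+\sum_aj_a$, we have
\[
v(E)=v+\ell+s .
\]
By the choice of $m'$, we may assume that $k>2\,(v(E)-v(F))$. So Kelly's Lemma applies to any component made only from vertices outside $F$, and any pendant tree made from them is small enough for Lemma~\ref{lem-prune}.

We first find the partitions $\pi$ of $VE$ for which $\Delta(E/\pi)$ can be nonzero. For these, $E/\pi$ has more than $k$ vertices. So the loss of $\pi$ is less than $c+\ell+s$, and fewer than $2(c+\ell+s)$ vertices lie in non-singleton blocks. Hence some $m$ consecutive vertices of the given thread lie in singleton blocks. They form an $m$-thread in $E/\pi$, and none of the operations below disturbs it.

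A {\em piece} is a leg, a free path, or a single body vertex. Link two pieces if some block of $\pi$ meets both, and call the connected classes {\em clusters}. Every block lies in one cluster. Consider a cluster with $\alpha$ legs, $\beta$ free paths and $\gamma$ body vertices. Since it is connected, its blocks account for a loss of at least $\alpha+\beta+\gamma-1$. Call it {\em tight} if equality holds.

If $\alpha=\gamma=0$, the cluster gives a component of $E/\pi$ with at most $k$ vertices. Delete all such components, and call what remains $Q$. Then $\Delta(E/\pi)$ is a multiple of $\Delta(Q)$. Define the {\em saving} of a deleted cluster to be its number of vertices in $E$, which is at least $2\beta>\beta$. Define the saving of any other cluster to be its loss, which is at least $\beta$. Then $v(Q)$ is $v(E)$ minus the total saving, and therefore
\[
v(Q)\le v+\ell .
\]

Suppose that some tight cluster has $(\alpha,\gamma)=(1,0)$. It consists of $\beta+1$ paths, joined by $\beta$ identifications into a connected graph, which is therefore a tree. Together with the edge that attaches its leg, it is a pendant tree of $Q$ with at least $g$ edges. Lemma~\ref{lem-prune} replaces $Q$ by patterns with at most
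\[
v+\ell-(g-J+1)=v-1
\]
vertices. So $\Delta(Q)=0$ by (\ref{eq-ih}).

Suppose that there is no such cluster. Then every cluster has saving at least $\beta+\alpha/2$, with equality exactly when it is tight and $(\alpha,\gamma)$ is $(2,0)$ or $(0,1)$. Indeed:
\begin{itemize}
\item a deleted cluster has $\alpha=0$ and saves more than $\beta$;
\item any other cluster that is not tight saves at least $\alpha+\beta+\gamma>\beta+\alpha/2$;
\item for the remaining tight clusters the claim reads $\alpha/2+\gamma\ge1$, and this holds because $(\alpha,\gamma)$ is neither $(0,0)$ nor $(1,0)$.
\end{itemize}
Summing over the clusters gives $v(Q)\le v$. By (\ref{eq-ih}), $\Delta(Q)=0$ unless equality holds for every cluster.

We have shown that if $\Delta(E/\pi)\ne0$, then $\pi$ has exactly $v$ blocks, all its clusters are tight of the two types above, and the legs are distributed in pairs among $\ell$ clusters. Each of these $\ell$ clusters contains a non-singleton block.

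Now apply Lemma~\ref{lem-cumulant} to $E$. Every nonzero term of the sum is divisible by $p^\ell(1-p)^v$. This has degree $\ell+k+c>n$, so the whole sum is zero.

Consider its coefficient of $p^\ell$. It comes from those of the above partitions that have exactly $\ell$ non-singleton blocks. Such a partition is specified by pairing the legs, assigning each free path to one of the pairs, and choosing one vertex on every leg and every free path. The chosen vertices belonging to a pair form a block. By Equation~(\ref{eq-kappa}), each of these partitions has coefficient $(-1)^{2\ell+s}$. Hence the sum of $\Delta(E/\pi)$ over them is zero.

If the pairing joins some of the trees $T_{w_i}$ into closed rings, each ring is a component with at most $k$ vertices. What remains has fewer than $v$ vertices, so the term vanishes by (\ref{eq-ih}). Every other pairing strings all the trees between the two terminals, in some order and with some orientations. For a pair of legs, summing over the chosen vertices produces $f\psi_if^*$. So the sum of these terms is exactly $\Delta(F[y])$, which is therefore zero.
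\end{proof}

\begin{lem}\label{lem-nilpotent}
Some positive power of $x$ is negligible.
\end{lem}
\begin{proof}
We work in $\mathcal R/\mathcal I$. Let $z$ be symmetric, and let $h$ be a linear combination of the $h_j$. The relation of Lemma~\ref{lem-relation} is multilinear in the $w_i$ and in the $h_{j_a}$. So we may replace every $w_i$ by $z/2$ and every $h_{j_a}$ by $h$. Divide by $s!$ and sum over $s$. The sum is finite because $h^J=0$, and we obtain
\begin{equation}\label{eq-nil}
\big(K(\exp h)\,z\big)^{\ell-1}K(\exp h)=0 .
\end{equation}

An ideal is {\em nil} if all its elements are nilpotent. Let $N$ be the sum of all nil two-sided ideals of $\mathcal R/\mathcal I$. It is nil and invariant under $*$, and the quotient $R=(\mathcal R/\mathcal I)/N$ has no nonzero nil ideal. Symmetric elements of $R$ lift to symmetric elements, by averaging. So Equation~(\ref{eq-nil}) and Lemma~\ref{lem-ring} give $K(\exp h)=0$ in $R$.

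Write $h=\sum t_jh_j$ and compare coefficients of monomials in the $t_j$. This gives $K(\psi)=0$ for every polynomial $\psi$ in the $h_j$. Since
\begin{equation}\label{eq-sqrt}
h_j=2d_j+\sum_{0<i<j}d_id_{j-i},
\end{equation}
every $d_j$ is such a polynomial. Let $\mathcal D$ be the commutative subalgebra of $R$ generated by $1$ and the $d_j$. We have proved that
\[
f\,\mathcal D f^*=0 .
\]

In the commutative polynomial ring $\mathcal D[X]$, write $\sum_{i=1}^gX^id_{g-i}=X^g-\nu$. Every term of $\nu$ contains some $d_j$ with $j\ge1$, so $\nu^J=0$. Hence $X^g-\nu$ divides $X^{gJ}$. Apply to this factorisation the linear map that sends $X^i\psi$ to $x^i\psi$. We get
\[
x^{gJ}=\sum_i x^if\psi_i
\]
for some $\psi_i\in\mathcal D$. Therefore, in $R$,
\[
x^{2gJ}=x^{gJ}(x^{gJ})^*=\sum_{i,i'}x^if\psi_i\psi_{i'}f^*x^{i'}=0 .
\]
So $x^{2gJ}$ lies in $N$. As $N$ is nil, some power of $x$ lies in $\mathcal I$.
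\end{proof}

\noindent{\bf Remark.} Solving Equation~(\ref{eq-sqrt}) for the $d_j$ amounts to taking a square root of a generating function for walks. The same square root underlies the spectral arguments for $\ell=1$ in \cite{gm,hagos,spier}.

\begin{proof}[Proof of Proposition~\ref{prop-thread}]
Let $x^M$ be negligible, with constant $m'$. Consider a pattern with exactly $v$ vertices and an $(M+1+m')$-thread. Remove the first $M$ edges of the thread, together with the $M-1$ vertices between them. This exhibits the pattern as $F[x^M]$, where the context $F$ has an $m'$-thread avoiding its terminals. So $\Delta$ vanishes on it. We may take $m_c=\max(m,M+1+m')$, and the induction is complete.
\end{proof}

\begin{thm}\label{thm-ham}
For all $\ell$ and $q$ there is an integer $m^*$ with the following property. Let $G$ have an equitable partition with at most $q$ cells.
\begin{enumerate}
\item If the graph $F$ contains an $m^*$-thread, then the $(n-\ell)$-deck of $G$ determines the number of subgraphs of $G$ isomorphic to $F$.
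\item If $n>m^*+\ell$, then the $(n-\ell)$-deck determines the number of cycles of each length, the numbers of hamiltonian cycles and hamiltonian paths, and $P(G;\lambda)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $m^*=2\ell m_\ell$, and let $H$ have the same $(n-\ell)$-deck as $G$. For the first item we may assume that $v(F)\le n$. If $\pi$ has loss at least $\ell$, then $\Delta(F/\pi)=0$ by Kelly's Lemma. Otherwise fewer than $2\ell$ vertices lie in non-singleton blocks. Then $F/\pi$ has an $m_\ell$-thread, and $\Delta(F/\pi)=0$ by Proposition~\ref{prop-thread}. Now apply Equation~(\ref{eq-mobius}).

For the second item, a cycle of length at most $k$ is covered by Kelly's Lemma. A longer cycle, or a path on $n$ vertices, contains an $m^*$-thread. Finally, Proposition~\ref{prop-thread} applied to cycles gives $\tr A_G^i=\tr A_H^i$ for $k<i\le n$.
\end{proof}

\section{Tutte's theorem for smaller cards}\label{sec-main}

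The main theorem now follows from the three preceding sections.

\begin{thm}\label{thm-main}
For every $\ell$ there is an integer $n_0$ such that the following holds for $n\ge n_0$. If $G$ and $H$ have the same $(n-\ell)$-deck and $P(G;\lambda)\ne P(H;\lambda)$, then
\begin{enumerate}
\item[\rm(a)] every equitable partition of $G$ has more than $n/2-2^{\ell-1}$ cells, and in particular $G$ has more than that number of vertex orbits;
\item[\rm(b)] $r_j(G)\le2j+\ell+1$ for all $j$, and $r_j(G)>j-2^{\ell-1}$ for all $j\le(n-\ell-1)/2$;
\item[\rm(c)] the vertices of $G$ can be covered by $\ell+1$ disjoint paths.
\end{enumerate}
\end{thm}
\begin{proof}
Item (c) is Corollary~\ref{cor-paths}, and the upper bound in (b) is Theorem~\ref{thm-gain}.

By Theorem~\ref{thm-ham} with $q=\ell$, the graph $G$ has no equitable partition with at most $\ell$ cells. Put $j_0=2^{\ell-1}-1$. Lemma~\ref{lem-trees} gives $\dim\cU_{j_0}\ge\ell$. For $j_0\le j\le(k-3)/2$, Lemma~\ref{lem-stall} shows that $\cU_j$ is not $A$-invariant, and so $\cU_{j+1}\ne\cU_j$. Therefore
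\[
r_j(G)\ge\dim\cU_j\ge j-j_0+\ell\qquad\text{for } j_0\le j\le(k-1)/2 .
\]
This proves the lower bound in (b), which is trivial for $j<j_0$. Taking $j=\lfloor(k-1)/2\rfloor$ gives
\[
\dim\cU\ge n/2-2^{\ell-1}+\ell/2 ,
\]
and (a) follows from Lemma~\ref{lem-trees}.
\end{proof}

\noindent{\bf Remark.} A graph and its complement have the same equitable partitions. They also have the same spaces $\cV_j$, as one sees by expressing the adjacency matrix of the complement in terms of $A$, $I$ and the all-ones matrix. So, unless (a) and (b) hold, the characteristic polynomial of the complement is determined too.

\medskip

There are no exceptions at all among graphs that colour refinement does not distinguish, that is, among fractionally isomorphic graphs.

\begin{cor}
For fixed $\ell$ and large $n$, two fractionally isomorphic graphs with the same $(n-\ell)$-deck have the same characteristic polynomial.
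\end{cor}
\begin{proof}
Fractionally isomorphic graphs have equitable partitions with the same quotient matrix \cite{rsu}. The characteristic polynomial of this matrix divides both $P(G;\lambda)$ and $P(H;\lambda)$. If there are at least $\ell$ cells, apply Lemma~\ref{lem-top}. Otherwise apply Theorem~\ref{thm-ham}.
\end{proof}

\section{Problems and discussion}

The main problem left open is to remove the exceptions in Theorem~\ref{thm-main}. Conditions (a), (b) and (c) are consistent: they hold for paths, and for the half graphs, in which $a_i$ is adjacent to $b_j$ when $i\le j$. In both cases $r_j=j+1$ for $j<n/2$. Such graphs have too few independent rooted counts for Theorem~\ref{thm-gain}, while their long pendant paths cannot be traded for shorter trees as in Lemma~\ref{lem-prune}. A structural description of the graphs satisfying (b) would be of interest, and might allow them to be reconstructed directly. A large exception that is not determined would, of course, count against Kelly's conjecture.

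The proof of Lemma~\ref{lem-nilpotent} passes through a nil radical, and gives no useful bound on $n_0$. The example in Section~\ref{sec-whitney} shows that a version of Tutte's theorem for all graphs needs $n\ge2\ell+1$, since the two graphs there have different largest eigenvalues. The results of Sections~\ref{sec-whitney} and~\ref{sec-rooted} hold for all $n$ and $\ell$. We ask whether a bound linear in $\ell$ suffices for the characteristic polynomial of every graph, in contrast with N\'ydl's theorem for the graph itself.

For hamiltonian cycles we have treated only graphs with a bounded equitable partition. Thatte \cite{thatte} remarked on how indirect their reconstruction is when $\ell=1$. We do not know whether their number is determined by the $(n-2)$-deck of every large graph. Finally, our proofs use the cards themselves and not only their spectra. They leave open the problem of Gutman and Cvetkovi\'c \cite{gc}, which asks whether $P(G;\lambda)$ is determined by the polynomials $P(G-u;\lambda)$.

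\begin{thebibliography}{99}

\bibitem{biggs} N. Biggs, {\em Algebraic Graph Theory}, second edition, Cambridge University Press, 1993.

\bibitem{gm} C. D. Godsil and B. D. McKay, Spectral conditions for the reconstructibility of a graph, {\em J. Combin. Theory Ser. B} 30 (1981), 285--289.

\bibitem{gjst} C. Groenland, T. Johnston, A. Scott and J. Tan, Reconstruction from smaller cards, arXiv:2103.13359.

\bibitem{gc} I. Gutman and D. M. Cvetkovi\'c, The reconstruction problem for characteristic polynomials of graphs, {\em Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.} 498--541 (1975), 45--48.

\bibitem{hagos} E. M. Hagos, The characteristic polynomial of a graph is reconstructible from the characteristic polynomials of its vertex-deleted subgraphs and their complements, {\em Electron. J. Combin.} 7 (2000), R12.

\bibitem{he} H. He, Reconstruction and higher dimensional geometry, arXiv:math/0511475.

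\bibitem{herstein} I. N. Herstein, {\em Topics in Ring Theory}, University of Chicago Press, 1969.

\bibitem{kelly} P. J. Kelly, A congruence theorem for trees, {\em Pacific J. Math.} 7 (1957), 961--968.

\bibitem{kocay} W. L. Kocay, An extension of Kelly's lemma to spanning subgraphs, {\em Congr. Numer.} 31 (1981), 109--120.

\bibitem{kw} A. V. Kostochka and D. B. West, On reconstruction of graphs from the multiset of subgraphs obtained by deleting $\ell$ vertices, arXiv:2004.05527.

\bibitem{lovasz} L. Lov\'asz, {\em Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{manvel} B. Manvel, Some basic observations on Kelly's conjecture for graphs, {\em Discrete Math.} 8 (1974), 181--185.

\bibitem{nydl} V. N\'ydl, Finite undirected graphs which are not reconstructible from their large cardinality subgraphs, {\em Discrete Math.} 108 (1992), 373--377.

\bibitem{rsu} M. V. Ramana, E. R. Scheinerman and D. Ullman, Fractional isomorphism of graphs, {\em Discrete Math.} 132 (1994), 247--265.

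\bibitem{spier} T. J. Spier, Efficient reconstruction of the characteristic polynomial, arXiv:2503.17853.

\bibitem{sw} H. Spinoza and D. B. West, Reconstruction from the deck of $k$-vertex induced subgraphs, {\em J. Graph Theory} 90 (2019), 497--522.

\bibitem{taylor} R. Taylor, Reconstructing degree sequences from $k$-vertex-deleted subgraphs, {\em Discrete Math.} 79 (1990), 207--213.

\bibitem{thatte} B. D. Thatte, Kocay's lemma, Whitney's theorem, and some polynomial invariant reconstruction problems, arXiv:math/0507375.

\bibitem{tutte} W. T. Tutte, All the king's horses: a guide to reconstruction, in {\em Graph Theory and Related Topics}, Academic Press, 1979, 15--33.

\bibitem{whitney} H. Whitney, The coloring of graphs, {\em Ann. of Math.} 33 (1932), 688--718.

\end{thebibliography}

\end{document}
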